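\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vQ}{\vc{Q}}
\newcommand{\vV}{\vc{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
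\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iO}{\int_\Omega}

\title{Global energy conserving solutions to the Euler--Fourier system for arbitrary non-isothermal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler--Fourier system for an inviscid, heat conducting monoatomic gas on the three-dimensional torus. Let the initial data be bounded and measurable, with density and temperature bounded away from zero, and let the temperature be non-constant. We construct infinitely many weak solutions on $[0,\infty)$ that conserve mass, momentum and total energy locally and satisfy the entropy balance as an equality. We also show that a classical solution is unique among the energy conserving entropy solutions if and only if it is isothermal.
\end{abstract}

\section{Introduction}

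Smooth flows of an inviscid gas may break down in finite time, so a global theory has to work with \emph{weak solutions}. Convex integration, brought to fluid mechanics by De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}, provides many of them. For compressible fluids, however, it has typically forced a choice. Either the initial data are prescribed and the solutions create energy, or the solutions are admissible and the data are special. The aim of this paper is to prescribe the data and to respect both laws of thermodynamics for the \emph{Euler--Fourier system}
\begin{align}
\partial_t \vr + \Div(\vr\vu) &= 0, \label{mass}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \nabla(\vr\vt) &= 0, \label{mom}\\
\partial_t E + \Div\big((E+\vr\vt)\vu - \nabla\vt\big) &= 0, \qquad E = \tfrac12\vr|\vu|^2 + \tfrac32\vr\vt. \label{en}
\end{align}
Here $\vr$, $\vu$ and $\vt$ are the density, velocity and absolute temperature of a perfect monoatomic gas. The gas constant and the heat conductivity are normalized to one. We work on the torus $\Omega=\R^3/\mathbb{Z}^3$ and prescribe
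\begin{equation}\label{data}
[\vr,\vt,\vu](0,\cdot)=[\vr_0,\vt_0,\vu_0].
\end{equation}
For smooth solutions, \eqref{en} can be replaced by the internal energy equation
\begin{equation}\label{int}
\tfrac32\big(\partial_t(\vr\vt)+\Div(\vr\vt\vu)\big)-\Delta\vt=-\vr\vt\Div\vu,
\end{equation}
or by the entropy equation
\begin{equation}\label{ent}
\partial_t(\vr s)+\Div(\vr s\vu-\nabla\log\vt)=|\nabla\log\vt|^2,\qquad s=\tfrac32\log\vt-\log\vr .
\end{equation}
For weak solutions, neither of these implies \eqref{en}.

The closest earlier work is that of Chiodaroli, Feireisl and Kreml \cite{CFK}; see also Feireisl \cite{F}. They solve \eqref{mass}, \eqref{mom}, \eqref{int} and obtain three results. First, all smooth data admit infinitely many weak solutions, but these do not conserve the total energy. Second, for $\vr_0,\vt_0\in C^2$ and $T<\infty$ there is \emph{some} $\vu_0\in L^\infty$ with infinitely many solutions on $(0,T)$ that conserve $\iO E$. Third, an energy conserving solution with $\vr^{\pm1}$, $\vt^{\pm1}$, $\vu$ bounded agrees with the classical solution while the latter exists.

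For related systems, data with infinitely many admissible solutions are known to be \emph{dense}. This is due to Sz\'ekelyhidi and Wiedemann \cite{SW} for incompressible fluids, to Chen, Vasseur and Yu \cite{CVY} for isentropic gases, and to Chiodaroli and Feireisl \cite{CF}, locally in time, for the full Euler system. Boutros and Markfelder \cite{BM} proved density in the isentropic case for global solutions satisfying the local energy inequality. Very recently, Demmel and Wiedemann \cite{DW} solved the incompressible Euler system for \emph{all} $L^2$ data with the integrated energy inequality. The local inequality is left open there.

We show that \emph{all} bounded data with $\vr_0,\vt_0$ bounded away from zero and $\vt_0$ non-constant admit infinitely many solutions on $[0,\infty)$ that satisfy \eqref{mass}--\eqref{ent} simultaneously (Theorem \ref{T1}). In comparison with the second result of \cite{CFK}, the initial velocity is arbitrary, the data need no regularity, the time interval is infinite, and the energy is conserved locally. Smooth data are included, so the boundedness hypothesis in the third result of \cite{CFK} cannot be dropped. Without it, a classical solution is unique exactly when it is isothermal (Theorem \ref{T2}).

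The mechanism is a heat engine. Evening out the temperature at fixed total entropy releases energy, and convex integration can store this energy in oscillations of the velocity. To obey the \emph{local} entropy balance, one must move entropy quickly and at almost no cost. We do so with small, dense and very cold droplets. They carry a finite amount of negative entropy with negligible mass, and their capacity is too small for heat conduction to matter.

Several ingredients are borrowed. Fixing the density and treating the temperature as a compact function of the momentum is the device of \cite{CFK}. The Baire category argument and the choice of plane waves follow \cite{DS1,DS2}. The energy flux was made part of the differential inclusion by Gebhard and Kolumb\'an \cite{GK} and by Markfelder \cite{M}. Mollified generalized solutions serve as subsolutions in \cite{SW,CVY,BM,DW}. The size of our droplets is dictated by the critical scaling of Cioranescu and Murat \cite{CM}, and our pipes are modelled on the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}.

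Section \ref{w} fixes the notions of solution. The existence theorem is stated and proved in Section \ref{main}. Section \ref{uni} deals with uniqueness of classical solutions, and Section \ref{ccl} lists what remains open.

\section{Weak solutions}\label{w}

Let $0<T\le\infty$. We say that $\partial_tU+\Div\vc F=P$ holds \emph{weakly with the datum} $U_0$ if $U,\vc F,P$ are integrable on $(0,\tau)\times\Omega$ for all $\tau<T$ and
\[
\int_0^T\!\!\iO\big(U\partial_t\varphi+\vc F\cdot\nabla\varphi+P\varphi\big)\dd x\dd t=-\iO U_0\,\varphi(0,\cdot)\dd x
\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\Omega).
\]
For the inequality $\partial_tU+\Div\vc F\ge P$ we take $\varphi\ge0$ and replace $=$ by $\le$. We write $\vm_0$, $\theta_0$, $E_0$, $S_0$ for the values of $\vr\vu$, $\log\vt$, $E$, $\vr s$ computed from \eqref{data}.

Consider $[\vr,\vt,\vu]$ with $\vr,\vt>0$ a.e., such that $\vr,E,\vr s\in L^\infty(0,\tau;L^1(\Omega))$ and $\log\vt\in L^2(0,\tau;W^{1,2}(\Omega))$ for all $\tau<T$. We call it
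\begin{itemize}
\item a \emph{conservative solution} if \eqref{mass}, \eqref{mom}, \eqref{en}, \eqref{ent} hold weakly with the data $\vr_0$, $\vm_0$, $E_0$, $S_0$;
\item a \emph{dissipative solution} if \eqref{mass}, \eqref{mom} and the inequality $\ge$ in \eqref{ent} hold weakly with the data $\vr_0$, $\vm_0$, $S_0$, and $\iO E(t)=\iO E_0$ for a.a.\ $t$.
\end{itemize}
Every conservative solution is dissipative. The second notion corresponds to the wider of the two classes of energy conserving solutions discussed in \cite{CFK}.

Throughout, $\|\cdot\|_1$ is the norm of $L^1(\Omega)$, and $\Delta^{-1}g$ is the zero mean solution of $\Delta\phi=g-\iO g$. The kernels of $\Delta^{-1}$ and $\nabla\Delta^{-1}$ are bounded by $C|x|^{-1}$ and $C|x|^{-2}$. In particular, $\nabla\Delta^{-1}$ is bounded on $L^1(\Omega)$. We also use the operator $\cR$ of \cite{DS3}. It maps vector fields to symmetric traceless tensors, and $\Div\cR\vc g=\vc g-\iO\vc g$. Both $\cR$ and $\nabla\Delta^{-1}$ are bounded from $L^q$ to $W^{1,q}$ for $1<q<\infty$. Hence, for uniformly bounded $g_k$,
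\begin{equation}\label{comp}
g_k(t,\cdot)\to0\text{ weakly, uniformly in }t\quad\Longrightarrow\quad \cR g_k,\ \nabla\Delta^{-1}g_k\to0\text{ uniformly}.
\end{equation}

\section{The two laws together are not enough}\label{main}

Our main result reads as follows.

\begin{Theorem}\label{T1}
Let $\vr_0,\vt_0>0$ and
\[
\vr_0,\ 1/\vr_0,\ \vt_0,\ 1/\vt_0\in L^\infty(\Omega),\qquad\vu_0\in L^\infty(\Omega;\R^3).
\]
Suppose that $\vt_0$ is not a.e.\ equal to a constant.

Then there is a family of conservative solutions in $(0,\infty)\times\Omega$ whose restrictions to $(0,\tau)\times\Omega$ form an infinite set for every $\tau>0$. On $(0,\infty)\times\Omega$ they satisfy
\[
\vr\in C^\infty,\qquad \vu,\ \Div\vu,\ 1/\vt\in L^\infty_{\rm loc},\qquad\partial_t\vt,\ \nabla^2\vt\in L^q_{\rm loc}\ \text{ for all }q<\infty,
\]
and \eqref{int} holds a.e. Moreover, $1/\vr$ and $\vt$ are bounded on $(0,T)\times\Omega$ for every $T<\infty$, and
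\begin{equation}\label{att}
\operatorname*{ess\,lim}_{t\to0+}\Big(\|\vr(t)-\vr_0\|_1+\|\vt(t)-\vt_0\|_1+\|\vu(t)-\vu_0\|_{L^2(\Omega)}\Big)=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
The functions $\vr$, $1/\vt$, $\vu$ need not stay bounded as $t\to0$. For smooth data this is unavoidable, by \cite[Theorem 4.1]{CFK}.
\end{Remark}

\begin{Remark}
All densities and fluxes in \eqref{mass}--\eqref{en} and \eqref{ent} are integrable up to $t=0$. We do not claim this for $\vr\vt\Div\vu$. If \eqref{int} is tested up to $t=0$, the time integral of this term is an improper one.
\end{Remark}

The proof occupies the remainder of the section. We derive the theorem from three propositions, which are proved in Sections \ref{pA}--\ref{pC}.

\subsection{Reformulation}

A \emph{state} is a collection $Z=[\vr,\vm,\M,\vQ,\theta]$ of smooth fields on $(0,\infty)\times\Omega$, with $\vr>0$ and $\M$ symmetric, such that
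\begin{gather}
\partial_t\vr+\Div\vm=0,\qquad\partial_t\vm+\Div\M=0, \label{lin}\\
\partial_tE+\Div\vQ\ \text{ is independent of }x,\qquad E:=\tfrac12\tr\M, \label{linE}\\
\M\ge\frac{\vm\otimes\vm}{\vr}+\vr e^\theta\,\Id. \label{sub}
\end{gather}
Here $\theta$ plays the role of $\log\vt$. With $s=\frac32\theta-\log\vr$, we set
\begin{align*}
\cP[Z]&=\partial_t(\vr s)+\Div(s\vm)-\Delta\theta-|\nabla\theta|^2,\\
\cN[Z](t)&=\iO\Big(|s|\sqrt{2\vr E}+\vr^{-1/2}E^{3/2}+|\vQ|\Big)\dd x .
\end{align*}
The residual $\cP$ of the entropy equation depends only on $[\vr,\vm,\theta]$. The functional $\cN$ will control the fluxes near $t=0$. Note that $|\vm|\le\sqrt{2\vr E}$.

The first proposition provides a state that has energy to spare and satisfies the Second law after integration over $\Omega$.

\begin{Proposition}\label{PA}
Under the hypotheses of Theorem \ref{T1} there are a state $Z$, smooth fields $S,\vc F$ on $(0,\infty)\times\Omega$, and a smooth function $\sigma=\sigma(t)\in(0,1]$ with the following properties.
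\begin{itemize}
\item[(i)] For all $t>0$ we have $\iO E<\iO E_0$, $\ S<\vr s$, and $\partial_tS+\Div\vc F=|\nabla\theta|^2+\sigma$.
\item[(ii)] On $(0,1)\times\Omega$, the fields $\vr,1/\vr,\vm,\M,\theta$ are bounded and $\vQ,\vc F,|\nabla\theta|^2$ are integrable.
\item[(iii)] $[\vr,\vm,\theta,E,S](t)\to[\vr_0,\vm_0,\theta_0,E_0,S_0]$ in $L^1(\Omega)$ as $t\to0$.
\end{itemize}
\end{Proposition}

The second proposition is the core of the paper. It says that an amount $\eta$ of negative entropy can be stored and carried with any velocity $\vV$.

\begin{Proposition}\label{PB}
Let $Z$ be a state and $I$ an open interval with compact closure in $(0,\infty)$. Let $0\le\eta\in C_c^\infty(I\times\Omega)$, $\vV\in\R^3$ and $\ep>0$.

Then there is a state $Z'$, equal to $Z$ for $t\notin I$, such that
\begin{equation}\label{B1}
\big|\cP[Z']-\cP[Z]+\partial_t\eta+\vV\cdot\nabla\eta\big|\le\ep,\qquad\vr'\ge\vr/4,\qquad\theta'\le\theta+1,
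\end{equation}
and, at every time,
\begin{equation}\label{B2}
\|Z'-Z\|_1\le\ep,\quad\|\vr's'-\vr s\|_1\le2\|\eta\|_1+\ep,\quad\cN[Z']\le\cN[Z]+2|\vV|\,\|\eta\|_1+\ep .
\end{equation}
\end{Proposition}

\subsection{Entropy balance and temperature}

\subsubsection{From the global to the local balance}

Take $Z,S,\vc F,\sigma$ from Proposition \ref{PA} and put $\eta=\vr s-S>0$, $\vc G=s\vm-\nabla\theta-\vc F$. Then
\[
\partial_t\eta+\Div\vc G=\cP[Z]-\sigma,\qquad\vc G\in L^1((0,1)\times\Omega),\qquad\|\eta(t)\|_1\to0\ \text{ as }t\to0 .
\]
Let $\chi_n\in C_c^\infty(I_n)$, where $I_n=(2^{n-1},2^{n+1})$ and $n\in\mathbb Z$, be a partition of unity on $(0,\infty)$. Write $\langle\vc G\rangle=(1+|\vc G|^2)^{1/2}$ and choose $\lambda_n$ with $\lambda_n\eta\ge3\langle\vc G\rangle$ on $I_n\times\Omega$. To the seven velocities $\vV\in\{0,\pm\lambda_n\vc e_1,\pm\lambda_n\vc e_2,\pm\lambda_n\vc e_3\}$ we assign the non-negative functions
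\[
\eta_{n,\pm\lambda_n\vc e_i}=\chi_n\frac{\langle\vc G\rangle\pm G_i}{2\lambda_n},\qquad\eta_{n,0}=\chi_n\Big(\eta-\frac{3\langle\vc G\rangle}{\lambda_n}\Big).
\]
They satisfy $\sum\eta_{n,\vV}=\eta$, $\sum\eta_{n,\vV}\vV=\vc G$ and $\sum\eta_{n,\vV}|\vV|=3\langle\vc G\rangle$.

Enumerate the pairs $(n,\vV)$ and apply Proposition \ref{PB} successively, with $I=I_n$, the function $\eta_{n,\vV}$, and $\ep=\ep_n$, where
\[
14\,\ep_n<\inf_{t\in I_n}\min\Big\{t,\ \sigma(t),\ \iO\big(E_0-E(t)\big)\Big\}.
\]
Each time is affected by at most 14 steps, and each compact interval by finitely many. The outcome is therefore a state $Z^*$. It satisfies $|\cP[Z^*]-\sigma|<\sigma$, $\iO E^*<\iO E_0$, $\vr^*\ge4^{-14}\vr$, $\theta^*\le\theta+14$, and
\[
\|Z^*-Z\|_1\le t,\qquad\|\vr^*s^*-\vr s\|_1\le2\|\eta\|_1+t,\qquad\cN[Z^*]\le\cN[Z]+6\|\langle\vc G\rangle\|_1+t .
\]
Finally, we add to $\M^*$ the positive definite tensor $\frac23\big(\iO(E_0-E^*)\big)\Id$, which tends to zero as $t\to0$. We keep the notation $Z^*$, and write $\vr$ for $\vr^*$ until the end of Section \ref{red}. We have obtained
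\begin{gather}
\partial_tE^*+\Div\vQ^*=0,\qquad\M^*>\frac{\vm^*\otimes\vm^*}{\vr}+\vr e^{\theta^*}\Id,\qquad0<\cP[Z^*]<2, \label{S1}\\
\cN[Z^*]\in L^1(0,1),\qquad1/\vr\text{ and }e^{\theta^*}\text{ are bounded on }(0,1)\times\Omega, \label{S2}\\
[\vr,\vm^*,\theta^*,E^*,\vr s^*](t)\to[\vr_0,\vm_0,\theta_0,E_0,S_0]\ \text{ in }L^1(\Omega)\text{ as }t\to0. \label{S3}
\end{gather}

\subsubsection{Bounds on the temperature}

The density is now fixed. For locally bounded $\vm=\vr\vu$ with $\Div\vm=-\partial_t\vr$, we have $\vr\Div\vu=-\partial_t\vr-\vm\cdot\nabla\log\vr$. Equation \eqref{int} becomes
\[
\cL_{\vm}\vt:=\tfrac32(\vr\,\partial_t\vt+\vm\cdot\nabla\vt)-\Delta\vt-(\partial_t\vr+\vm\cdot\nabla\log\vr)\,\vt=0 .
\]
We recall the following from the linear parabolic theory \cite{Kr}. Let $0<a<b<\infty$ and $5<q<\infty$. The problem $\cL_\vm\phi=g\in L^q$, $\phi(a)=0$, has a unique solution in the space $W^{2,1}_q$ of functions with $\phi,\partial_t\phi,\nabla^2\phi\in L^q((a,b)\times\Omega)$. Its norm is at most $C\|g\|_{L^q}$, where $C$ depends on $\vm$ only through $\|\vm\|_{L^\infty}$. Multiplication by a cut-off in time gives interior estimates and the unique continuation of solutions forward in time. The space $W^{2,1}_q$ is compactly embedded in $C([a,b];C^1(\Omega))$, and solutions of $\cL_\vm\vt=0$ are smooth where $\vm$ is.

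By \eqref{S2} there is $\gamma\in C^\infty[0,\infty)$ with $\gamma(0)=0$ and $\vr\gamma'\ge2$. Put $\overline\vt=e^{\theta^*}$ and $\underline\vt=e^{\theta^*-\gamma}$. Then \eqref{S1} yields
\begin{equation}\label{bar}
\cL_{\vm^*}\overline\vt=\overline\vt\,\cP[Z^*]>0,\qquad\cL_{\vm^*}\underline\vt=\underline\vt\,\big(\cP[Z^*]-\tfrac32\vr\gamma'\big)<0 .
\end{equation}

Suppose that $\vt\in W^{2,1}_{q,\rm loc}$ solves $\cL_\vm\vt=0$ on $(0,T]\times\Omega$ and that $\underline\vt\le\vt\le\overline\vt$. Dividing by $\vt$ we obtain \eqref{ent} for $t>0$. By \eqref{S2} and \eqref{S3},
\begin{equation}\label{tr}
|s-s^*|\le\tfrac32\gamma,\qquad[\vt,\vr s](t)\to[\vt_0,S_0]\ \text{ in }L^1(\Omega)\text{ as }t\to0 .
\end{equation}
Integration of \eqref{ent} then gives
\begin{equation}\label{H1}
\int_0^T\!\!\iO\big(|\nabla\log\vt|^2+|\nabla\vt|^2\big)\le C(T),\qquad\text{with $C(T)$ independent of }\vm .
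\end{equation}

\subsection{Reduction to a differential inclusion}\label{red}

We construct the solutions successively on $J=(j,j+1]$, $j=0,1,\dots$, keeping $\underline\vt\le\vt\le\overline\vt$.

First we define a reference temperature $\vt^*$, solving $\cL_{\vm^*}\vt^*=0$ on $J\times\Omega$. For $j=0$, solve this equation for $t>\tau$ with the value $\overline\vt(\tau)$ at $t=\tau$, and let $\tau\to0$ along a subsequence. The limit exists by \eqref{bar}, the comparison principle and the interior estimates. For $j\ge1$, extend the momentum already found on $(0,j]$ by $\vm^*$, and continue the temperature. In both cases $\vt^*$ is smooth on $J\times\Omega$. Since \eqref{bar} is strict, $\underline\vt<\vt^*<\overline\vt$ there.

To a collection $Y=[\vm,\M,\vQ,w,\vt]$, where $w$ is an auxiliary scalar, we associate
\[
z=[\vu,\A,\vc B,w]\in\R^{13},\qquad\vu=\frac\vm\vr,\quad\A=\frac\M\vr-\vt\Id,\quad\vc B=\frac{2(\vQ+\nabla\vt)}\vr-5\vt\vu .
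\]
Let
\[
\Gamma(\vv)=[\vv,\ \vv\otimes\vv,\ |\vv|^2\vv,\ |\vv|^3],\qquad\mathcal U_R=\operatorname{int}\operatorname{conv}\{\Gamma(\vv):|\vv|\le R\}.
\]
If $z=\Gamma(\vu)$, then $\frac12\tr\M$ is the total energy, and $\M$, $\vQ$ are the fluxes in \eqref{mom}, \eqref{en}.

\begin{Lemma}\label{L1}
There is a constant $c_0$ such that every $z$ with $\A>\vu\otimes\vu$ and $w>|\vc B|+c_0(\tr\A)^{3/2}$ belongs to $\mathcal U_R$ for some $R$.
\end{Lemma}

\begin{proof}
Let $\mathcal K=\operatorname{conv}\Gamma(\R^3)$. Average $\Gamma$ with respect to the Gaussian with mean $\vu$ and covariance $\A-\vu\otimes\vu$. This gives a point $[\vu,\A,\vc B_1,w_1]\in\overline{\mathcal K}$ with $|\vc B_1|\le w_1\le\frac12c_0(\tr\A)^{3/2}$ for an absolute constant $c_0$.

If $z_1\in\overline{\mathcal K}$ and $\vc a\in\R^3$, then
\[
z_1+[0,0,|\vc a|^2\vc a,|\vc a|^3]=\lim_{\ep\to0+}\big((1-\ep^3)z_1+\ep^3\Gamma(\vc a/\ep)\big)\in\overline{\mathcal K}.
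\]
Two such steps, in opposite directions, add any $[0,0,\vc b,c]$ with $|\vc b|\le c$. Hence the open set described in the lemma lies in $\overline{\mathcal K}$, and by convexity in $\operatorname{int}\mathcal K$. Each of its points is interior to a simplex with vertices in $\mathcal K$, and these vertices involve only finitely many $\vv$.
\end{proof}

Put $w^*=1+|\vc B^*|+c_0(\tr\A^*)^{3/2}$ and $Y^*=[\vm^*,\M^*,\vQ^*,w^*,\vt^*]$. By \eqref{S1}, Lemma \ref{L1} and compactness, $z^*(t,x)\in\mathcal U_{R(t)}$ on $J\times\Omega$ for a non-increasing, right-continuous step function $R$ whose jumps accumulate at most at $t=0$. For $j\ge1$ we take $R$ constant, since $z^*$ is then continuous up to $t=j$ and satisfies the hypotheses of the lemma there. The set $\{(t,z):z\in\mathcal U_{R(t)}\}$ is open in $J\times\R^{13}$. With the weight $\zeta=(1+|s^*|)\sqrt{\vr/E^*}$, we infer from \eqref{S2} and \eqref{H1} that
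\[
N(t):=1+\iO(\vr w^*+\zeta E^*)\dd x\quad\text{belongs to }L^1(J).
\]

The set $X_0$ of \emph{subsolutions} consists of all $Y$ on $J\times\Omega$, with $w$ continuous and the other components smooth, such that
\begin{itemize}
\item $Y=Y^*$ near $t=j$, and $[\vm,\M,\vQ,w]=[\vm^*,\M^*,\vQ^*,w^*]$ near $t=j+1$;
\item \eqref{lin} holds, $\partial_tE+\Div\vQ=0$ with $E=\frac12\tr\M$, and $\cL_\vm\vt=0$;
\item $\underline\vt<\vt<\overline\vt$, $\ z\in\mathcal U_{R(t)}$, and $\iO(\vr w+\zeta E)\dd x<N(t)$ for all $t\in J$.
\end{itemize}
Clearly $Y^*\in X_0$. For $j\ge1$ we regard each $Y$ as extended to $(0,j]$ by the solution found before.

On $[\tau,j+1]\times\Omega$, $\tau>0$, the momenta of subsolutions are uniformly bounded. Hence the temperatures are bounded in $W^{2,1}_q$, and then $\M,\vQ,w$ are bounded as well. The closure $X$ of $X_0$ under weak convergence in $L^2_{\rm loc}(J\times\Omega)$ is thus a compact metrizable space. Convergence in $X$ implies locally uniform convergence of $\vt$ and $\nabla\vt$. Consequently every $Y\in X$ satisfies
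\begin{equation}\label{X}
\cL_\vm\vt=0,\qquad\underline\vt\le\vt\le\overline\vt,\qquad z\in\overline{\mathcal U}_{R(t)},\qquad\iO(\vr w+\zeta E)\dd x\le N(t)\qquad\text{a.e.}
\end{equation}
Moreover, $\iO E=\iO E_0$ for a.a.\ $t$, $\M\ge0$, and $|\vc B|\le w$. Therefore
\begin{equation}\label{flux}
(1+|s^*|)\,|\vm|\le\zeta(E+E^*),\qquad|\vQ|\le\tfrac12\vr w+\tfrac52\vt|\vm|+|\nabla\vt| .
\end{equation}
In view of \eqref{H1}, the integrals of $|\vm|+|\M|+|\vQ|$ over $(j,j+\tau)\times\Omega$ tend to zero with $\tau$, uniformly in $X$. The following property thus passes from $X_0$ to $X$. If the differences are extended by zero for $t\notin J$, then in $\mathcal D'(\R\times\Omega)$
\begin{equation}\label{hom}
\begin{gathered}
\Div(\vm-\vm^*)=0,\qquad\partial_t(\vm-\vm^*)+\Div(\M-\M^*)=0,\\
\partial_t(E-E^*)+\Div(\vQ-\vQ^*)=0 .
\end{gathered}
\end{equation}

For $j<\tau<j+1$ consider the functional
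\[
I_\tau[Y]=\int_\tau^{j+1}\!\!\iO\big(\tr\A-|\vu|^2\big)\dd x\dd t .
\]
It is non-negative, bounded and upper semi-continuous on $X$.

\begin{Proposition}\label{PC}
There is $c=c(\tau)>0$ such that every $Y\in X_0$ is the limit in $X$ of a sequence $Y_k\in X_0$ with
\[
\limsup_{k\to\infty}I_\tau[Y_k]\le I_\tau[Y]-c\,I_\tau[Y]^2 .
\]
\end{Proposition}

Taking the three propositions for granted, we finish the proof of Theorem \ref{T1}. By Baire's theorem, the common points of continuity of $I_{j+1/n}$, $n\ge2$, form a dense set $\mathcal C\subset X$. Let $Y\in\mathcal C$ and $\tau=j+1/n$. Approximate $Y$ by elements of $X_0$, apply Proposition \ref{PC} to each of them, and take a diagonal sequence. This gives $I_\tau[Y]\le I_\tau[Y]-cI_\tau[Y]^2$. Hence $\tr\A=|\vu|^2$ a.e. By \eqref{X}, $z$ is the average of $\Gamma$ with respect to a probability measure. This measure has zero variance, so
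\[
z=\Gamma(\vu)\quad\text{a.e.\ in }J\times\Omega .
\]
In particular, $Y\in\mathcal C$ is determined by $[\vt,\vu]$. The restrictions of the elements of $\mathcal C$ to any interval $(j,j+\tau)\subset J$ form an infinite set. Otherwise, by density, the restriction of $Y^*$ would be one of them, whereas $\A^*>\vu^*\otimes\vu^*$.

Choosing an element of $\mathcal C$ for $j=0,1,\dots$ in turn, we obtain $[\vr,\vt,\vu]$ on $(0,\infty)\times\Omega$ with the stated regularity, and \eqref{int} holds a.e. By \eqref{S1}--\eqref{S3}, the linear conservation laws for $Z^*$ hold weakly with the data $\vr_0,\vm_0,E_0$. By \eqref{hom}, so do \eqref{mass}--\eqref{en}. Equation \eqref{ent} holds for $t>0$, and it extends to $t=0$ by \eqref{tr}--\eqref{flux}.

It remains to check \eqref{att} for $\vu$. As $t\to0$ outside a null set, $\vm(t)\to\vm_0$ in distributions by \eqref{mom}, and
\[
\iO\vr|\vu|^2=\iO(2E_0-3\vr\vt)\to\iO\vr_0|\vu_0|^2 .
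\]
Hence $\iO\vr|\vu-\vc U|^2\to\iO\vr_0|\vu_0-\vc U|^2$ for every smooth field $\vc U(x)$. Since $\vr$ is bounded below, we conclude by letting $\vc U\to\vu_0$ in $L^2$.

\subsection{Proof of Proposition \ref{PA}}\label{pA}

\subsubsection{Evening out the temperature}

Let $\mathfrak M=\iO\vr_0$ and $\bar\theta=\mathfrak M^{-1}\iO\vr_0\theta_0$. As $\theta_0$ is not constant, Jensen's inequality is strict:
\[
\iO\vr_0e^{\bar\theta}<\iO\vr_0\vt_0 .
\]
This is the only place where that hypothesis is used. By convexity, the same inequality holds with $\bar\theta$ replaced by $\theta_0+2^{1-n}(\bar\theta-\theta_0)$, $n\ge1$. These functions have the same integral against $\vr_0$ as $\theta_0$.

Adding small constants and mollifying, we obtain uniformly bounded $\theta_n\in C^\infty(\Omega)$ and a decreasing sequence $0<\delta_n\le2^{-n}$ such that $\theta_1$ is constant and
\begin{equation}\label{A1}
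\|\theta_n-\theta_0\|_1\le C2^{-n},\qquad\iO\vr_0\theta_n\ge\iO\vr_0\theta_0+\delta_n,\qquad\iO\vr_0e^{\theta_n}\le\iO\vr_0\vt_0-\delta_n .
\end{equation}

\subsubsection{The initial layer}

Fix a radial probability density $\mu\in C_c^\infty(\R^3)$ that is positive for $|\vv|\le\|\vu_0\|_{L^\infty}+1$. Define $\varsigma$ by $\int\vv\otimes\vv\,\mu\dd\vv=\varsigma\Id$. We start from the moments of free transport,
\[
[\tilde\vr,\tilde\vm,\tilde\M](t,x)=\int_{\R^3}[1,\vv,\vv\otimes\vv]\,\vr_0(x-t\vv)\,\mu\big(\vv-\vu_0(x-t\vv)\big)\dd\vv .
\]
They are bounded, and $\inf\tilde\vr>0$. The substitution $y=x-t\vv$ shows that they are smooth for $t>0$. They solve \eqref{lin}, and $\partial_t\tr\tilde\M$ is the divergence of a bounded field. If $y$ is a Lebesgue point of $[\vr_0,\vu_0]$ and $(t,x)\to(0,y)$ within a cone $|x-y|<\Lambda t$, they converge to $[\vr_0,\vm_0,\vr_0\vu_0\otimes\vu_0+\varsigma\vr_0\Id](y)$.

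Let $\Lambda_n=\Lambda_*\delta_{n+1}^{-2}$, with $\Lambda_*\ge1$ to be fixed below. Let $\mathcal V_n(y)$ be the cone $\{0<t<\tau_n,\ |x-y|<\Lambda_nt\}$, and set
\[
p_n(y)=\frac{\delta_n}4+\sup_{\mathcal V_n(y)}\lambda_{\max}\Big[\frac{\tilde\vm\otimes\tilde\vm}{\tilde\vr}+\tilde\vr e^{\theta_n}\Id-\tilde\M\Big],\qquad
\underline S_n(y)=-\frac{\delta_n}4+\inf_{\mathcal V_n(y)}\tilde\vr\Big(\frac32\theta_n-\log\tilde\vr\Big).
\]
These functions are semi-continuous, and bounded independently of $n,\Lambda_n,\tau_n$. By dominated convergence we can take $\tau_n$ so small that
\begin{equation}\label{A2}
\|p_n-\vr_0(e^{\theta_n}-\varsigma)\|_1\le\delta_n/2,\qquad\|\underline S_n-\vr_0(\tfrac32\theta_n-\log\vr_0)\|_1\le\delta_n/2 .
\end{equation}
Let $\omega_\ell$ be a standard mollifier supported in $\{|x|<\ell\}$. Choose $t_n>0$ such that $2t_n<\tau_n$, $4t_{n+1}<t_n$, and
\begin{gather}
t_n\big(1+\Lambda_n+\|\nabla\theta_n\|^2_{L^\infty}\big)\le2^{-n-2}\delta_{n+1}, \label{A3}\\
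\|\omega_{\Lambda_nt}*p_n-p_n\|_1+\|\omega_{\Lambda_nt}*\underline S_n-\underline S_n\|_1\le2^{-n}\quad\text{for }t\le2t_n. \label{A4}
\end{gather}
Take a smooth partition of unity $\{\chi_n\}_{n\ge1}$ on $(0,2t_1]$ with $\supp\chi_n\subset[t_{n+1},2t_n]$ and $\int|\chi_n'|\le2$. Put
\[
\theta=\sum\chi_n\theta_n,\qquad p=\sum\chi_n\,\omega_{\Lambda_nt}*p_n,\qquad\underline S=\sum\chi_n\,\omega_{\Lambda_nt}*\underline S_n .
\]

We add $p\Id$ to the stress and compensate the force $-\nabla p$ by
\[
[\check\vr,\check\vm,\check\M](t,x)=\int_0^t\!\!\int_{\R^3}[1,\vv,\vv\otimes\vv]\ \nabla\mu(\vv)\cdot\nabla p\big(t',x-(t-t')\vv\big)\dd\vv\dd t' .
\]
For $t'\le2t_n$, only indices $\ge n-1$ contribute to $p(t')$, so $|\nabla p(t')|\le C\delta_n^2/(\Lambda_*t')$. Integration by parts in $\vv$ also bounds the inner integral by $C/(t-t')$. The geometric mean of the two bounds gives
\begin{equation}\label{A5}
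\big|[\check\vr,\check\vm,\check\M]\big|\le\frac{C\delta_n}{\sqrt{\Lambda_*}}\int_0^t\frac{\dd t'}{\sqrt{t'(t-t')}}=\frac{C\pi\delta_n}{\sqrt{\Lambda_*}}\qquad\text{for }t\le2t_n,
\end{equation}
with $C$ independent of $n$ and $\Lambda_*$. The same bound holds for the third moments.

These fields are smooth for $t>0$, because for small $t'$ the inner integral is the convolution of $p(t')$ with a smooth kernel. Since $\int[1,\vv,|\vv|^2]\,\partial_i\mu\dd\vv=[0,-\vc e_i,0]$, we have
\[
\partial_t\check\vr+\Div\check\vm=0,\qquad\partial_t\check\vm+\Div\check\M=-\nabla p,
\]
and $\partial_t\tr\check\M$ is the divergence of a bounded field. Thus
\[
\vr=\tilde\vr+\check\vr,\qquad\vm=\tilde\vm+\check\vm,\qquad\M=\tilde\M+\check\M+p\Id
\]
solve \eqref{lin} on $(0,2t_1]\times\Omega$.

If $t\le2t_n$ and $|x-y|<\Lambda_nt$, then $(t,x)\in\mathcal V_n(y)$. By \eqref{A5}, we can therefore fix $\Lambda_*$ so large that $\inf\vr>0$ and, for all $n$ and $t\le2t_n$,
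\[
\frac{\vm\otimes\vm}\vr+\vr e^{\theta_n}\Id-\tilde\M-\check\M\le(\omega_{\Lambda_nt}*p_n)\Id,\qquad\vr\big(\tfrac32\theta_n-\log\vr\big)\ge\omega_{\Lambda_nt}*\underline S_n .
\]
Multiply by $\chi_n$, sum, and use convexity of the exponential. This gives \eqref{sub} and $\vr s\ge\underline S$. As $\iO\check\M=0$, relations \eqref{A1} and \eqref{A2} imply
\begin{equation}\label{A6}
\iO E\le\iO E_0-\frac34\sum\chi_n\delta_n,\qquad\iO\underline S\ge\iO S_0+\sum\chi_n\delta_n .
\end{equation}
Set $\sigma=\frac14\delta_1e^{-t}$ and
\[
\Sigma(t)=\iO S_0+\int_0^t\!\!\iO\big(|\nabla\theta|^2+\sigma\big).
\]
For $t_{n+1}<t\le t_n$, the last integral is at most $\delta_{n+1}/2$ by \eqref{A3}, while $\sum_i\chi_i\delta_i\ge\delta_{n+1}$. Hence
\begin{equation}\label{A7}
\Sigma<\iO\underline S\le\iO\vr s\qquad\text{on }(0,t_1].
\end{equation}

By construction, $[\vr,\vm,\theta,E,\underline S](t)\to[\vr_0,\vm_0,\theta_0,E_0,S_0]$ in $L^1(\Omega)$ as $t\to0$. We claim that also
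\begin{equation}\label{A8}
\nabla\Delta^{-1}\partial_tE,\ \nabla\Delta^{-1}\partial_t\underline S\in L^1((0,t_1)\times\Omega).
\end{equation}
Indeed, since $\sum\chi_n'=0$,
\[
\partial_tp=\sum\chi_n'\big(\omega_{\Lambda_nt}*p_n-\vr_0(\vt_0-\varsigma)\big)-\Div\sum\chi_n\Big(\frac xt\,\omega_{\Lambda_nt}\Big)*p_n .
\]
The first sum is integrable by \eqref{A1}, \eqref{A2} and \eqref{A4}. The second sum lies in $L^1(0,t_1;L^\infty(\Omega))$, because $\sum\Lambda_nt_n<\infty$. The function $\underline S$ is treated in the same way. Now \eqref{A8} follows, as $\nabla\Delta^{-1}$ is bounded on $L^1$ and $\nabla\Delta^{-1}\Div$ on $L^2$.

\subsubsection{Continuation to all times}

For a density $\vr$ of mass $\mathfrak M$, define the number $\Theta[\vr]>0$ by
\[
\iO\vr\big(\tfrac32\log\Theta[\vr]-\log\vr\big)=\iO S_0+\delta_1 .
\]
On $[t_1/2,t_1]$ we have $\theta=\theta_1$, and $e^{\theta_1}\ge\Theta[\vr]$ by \eqref{A6}. On this interval, therefore,
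\begin{equation}\label{A9}
\M\ge\frac{\vm\otimes\vm}\vr+\vr\,\Theta[\vr]\Id,\qquad\iO E\le\iO E_0-\frac34\delta_1 .
\end{equation}
We extend \eqref{A9}, up to a small error, by a variant of the transport--collapse method \cite{Br,Pe}.

For a kinetic density $f(x,\vv)$, let $[\vr,\vm,\M]=\int[1,\vv,\vv\otimes\vv]f\dd\vv$, $\vu=\vm/\vr$, and
\[
\Theta_f=\frac1{3\mathfrak M}\iint|\vv-\vu|^2f,\qquad\mathcal M_f=\frac{\vr\,e^{-|\vv-\vu|^2/(2\Theta_f)}}{(2\pi\Theta_f)^{3/2}},\qquad\mathcal H=\iint f\log\frac f{\mathcal M_f}\ge0 .
\]
The functions $f$ and $\mathcal M_f$ have the same $\vr$, $\vm$ and total energy. Furthermore,
\begin{equation}\label{A10}
\iO\vr\big(\tfrac32\log\Theta_f-\log\vr\big)=\mathcal H-\iint f\log f-\tfrac32\mathfrak M\log(2\pi e).
\end{equation}
Fix $0<\ep<1/16$. At $t=t_1$, start from the Maxwellian with the parameters $\vr(t_1)$, $\vu(t_1)$, $e^{\theta_1}$. Solve $\partial_tf+\vv\cdot\nabla f=0$, and replace $f$ by $\mathcal M_f$ whenever $\mathcal H$ reaches $\ep$.

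Between replacements, $f$ is smooth and positive with Gaussian decay, $\mathcal H$ is continuous, and $\iint f\log f$ is constant. Each replacement lowers $\iint f\log f$ by $\ep$. The left side of \eqref{A10} is bounded above in terms of mass and energy. So there are finitely many replacements, and $f$ exists for all $t\ge t_1$. Moreover, the left side of \eqref{A10} never falls below its value at $t_1$, whence $\Theta_f\ge\Theta[\vr]$.

Let $\mathbb S=\M-\vm\otimes\vm/\vr-\vr\Theta_f\Id$. We integrate Young's inequality $f\phi\le f\log(f/\mathcal M_f)-f+\mathcal M_fe^\phi$ with
\[
\phi=\sqrt\ep\,\frac{\mathbb S}{|\mathbb S|}:\Big(\frac{(\vv-\vu)\otimes(\vv-\vu)}{\Theta_f}-\Id\Big),\qquad\phi=0\text{ where }\mathbb S=0 .
\]
Since $\int\mathcal M_f\phi\dd\vv=0$, we have $\int\mathcal M_f(e^\phi-1)\dd\vv\le C\ep\vr$. It follows that $\|\mathbb S(t)\|_1\le C\sqrt\ep$ for all $t\ge t_1$. Joined to the previous fields at $t_1$, the moments of $f$ thus solve \eqref{lin} in distributions on $(t_1/2,\infty)\times\Omega$. They satisfy \eqref{A9}, up to the error $|\mathbb S|\Id$ in the first inequality.

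Convolve these fields in $x$ with the heat kernel at time $\ell$. By Jensen's inequality, applied to $\vm\otimes\vm/\vr$ and to $\vr\log\vr$, relation \eqref{A9} persists with the uniform error $C_\ell\sqrt\ep\,\Id$. The new $\vr$, $1/\vr$, $\vm$ are bounded and, by \eqref{lin}, Lipschitz in time. The constants depend on $\ell$ but not on $t$ or $\ep$. A further mollification in time at the scale $\ep$ therefore adds an error of at most $C_\ell\ep\Id$.

Take $\ep=\ep(\ell)$ small enough. We obtain smooth solutions $[\vr^\ell,\vm^\ell,\M^\ell]$ of \eqref{lin} on $[\frac23t_1,\infty)\times\Omega$ that satisfy \eqref{A9} up to a uniform error $o(1)$ as $\ell\to0$. On $[\frac23t_1,\frac34t_1]\times\Omega$ they converge in $C^\infty$ to the fields $[\vr,\vm,\M]$ of the initial layer, and they have the same total mass and momentum. Let $\chi(t)$ pass from $0$ to $1$ inside this interval. The fields
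\begin{gather*}
\vr+\chi(\vr^\ell-\vr),\qquad\vm+\chi(\vm^\ell-\vm)-\chi'\nabla\Delta^{-1}(\vr^\ell-\vr),\\
\M+\chi(\M^\ell-\M)-\chi'\cR(\vm^\ell-\vm)+\partial_t\big(\chi'\Delta^{-1}(\vr^\ell-\vr)\big)\Id
\end{gather*}
solve \eqref{lin} and join the two solutions, again with an error $o(1)$ in \eqref{A9}. Denote the joined fields by $[\vr,\vm,\M]$.

Let $\beta(t)$ pass from $0$ to $1$ inside $(\frac12t_1,\frac23t_1)$. For $t\ge t_1/2$, add $\frac14\delta_1\beta\Id$ to $\M$ and put $\theta=(1-\beta)\theta_1+\beta\log\Theta[\vr]$. If $\ell$ is small, then \eqref{sub} and $\iO E<\iO E_0$ hold for all $t>0$. For $t\ge t_1/2$ we have $\nabla\theta=0$, so
\[
\Sigma\le\iO S_0+\tfrac34\delta_1<\iO\vr s .
\]

Finally, take a cut-off $0\le\chi_0(t)\le1$ that equals $1$ near $t=0$ and vanishes for $t\ge t_1/2$. Set
\[
S=\chi_0\underline S+(1-\chi_0)\vr s-c(t),\qquad\vc F=\nabla\Delta^{-1}(|\nabla\theta|^2-\partial_tS),\qquad\vQ=-\nabla\Delta^{-1}\partial_tE,
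\]
where $c(t)$ is determined by $\iO S=\Sigma$. Then $c>0$ by \eqref{A7} and the last inequality, and $c(t)\to0$ as $t\to0$. Together with \eqref{A8}, this proves Proposition \ref{PA}.

\subsection{Proof of Proposition \ref{PB}}\label{pB}

The Galilean transformation with velocity $\vV$ replaces $Z$ by
\begin{equation}\label{gal}
\Big[\vr,\ \vm+\vr\vV,\ \M+\vm\otimes\vV+\vV\otimes\vm+\vr\vV\otimes\vV,\ \vQ+\M\vV+\tfrac12|\vV|^2\vm+E^\vV\vV,\ \theta\Big](t,x-t\vV),
\end{equation}
where $E^\vV=E+\vm\cdot\vV+\frac12\vr|\vV|^2$. It maps states to states, its inverse corresponds to $-\vV$, and it merely translates $\cP$. We therefore carry out the construction for $\vV=0$, and return to the original frame when checking \eqref{B2}.

Fix $\beta_1,\dots,\beta_5\in C_c^\infty(I;[0,1])$ with $\beta_1=1$ on $\supp\eta$ and $\beta_{i+1}=1$ on $\supp\beta_i$. There will be a small parameter $d$ and then a large one $k$, with $1/d,k\in\mathbb N$. All estimates are for $t\in I$. Constants implied by $\lesssim$ do not depend on $d$ or $k$.

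\subsubsection{Cold droplets}

Let $|x|_d$ be the distance from $x$ to the lattice $d\mathbb Z^3$, and put
\[
L=\log^2d,\quad r=\frac{d^3}{L^3},\quad\xi=\frac d{r+|x|_d},\quad W=\xi^{7/4},\quad\mathcal D=\{|x|_d\le2r\},\quad K=\frac{d^3}{r^3}1_{\mathcal D}.
\]
Choose smooth $d$-periodic functions $\phi,\psi,h$ of $x$ such that
\begin{gather*}
0\le\phi\le K,\qquad\supp\phi\subset\{|x|_d\le r\},\qquad\iO\phi=1,\qquad d\xi^2\le h\le2d\xi^2,\\
0\le\psi\le1_{\mathcal D},\qquad\psi=1\text{ on }\supp\phi,\qquad|\nabla\psi|\le2/r .
\end{gather*}
Here $\phi$ and $\psi$ describe the density and the temperature of the droplets, and $h$ describes a halo of gas around them. For small $d$ we have $1\le\xi\le d^{-2}L^3$, and
\begin{equation}\label{D1}
h\le d^{1/3}W,\quad(d^2\xi)^2\le d^3h,\quad h\gtrsim L^3/r\ \text{on }\mathcal D,\quad\iO h\lesssim d,\quad\iO\big(K+W^{8/5}\big)\lesssim1 .
\end{equation}

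Let $\Phi_1=\Delta^{-1}\phi$ and $\Phi_2=\Delta^{-1}h$. In the variable $y=x/d$, with $a=r/d$, we have the elementary convolution bounds
\[
|y|^{-i}*\big(a^{-3}1_{\{|y|\le2a\}}\big)\lesssim(a+|y|)^{-i}\quad(i=1,2),\qquad|y|^{-2}*(a+|y|)^{-2}\lesssim(a+|y|)^{-1}.
\]
Together with the kernel bounds of Section \ref{w}, they give
\begin{equation}\label{D2}
|\nabla\Phi_1|\lesssim h,\qquad|\Phi_1|+|\Phi_2|+|\nabla\Phi_2|\lesssim d^2\xi .
\end{equation}
For a function $g$ that need not be $d$-periodic, we get in the same way
\begin{equation}\label{D3}
|g|\le K\ \Rightarrow\ |\nabla\Delta^{-1}g|\lesssim1+h,\qquad\quad|g|\le h\ \Rightarrow\ |\nabla\Delta^{-1}g|\lesssim d+d^2\xi .
\end{equation}
Indeed, the convolution bounds handle the lattice cells within distance $2d$ of $x$. The other cells contribute at most a multiple of $\iO K$ and $\iO h$, respectively.

Define $\Psi=\frac{2\eta}{3L}\Phi_1+\beta_2\Phi_2$ and
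\[
\vr_1=\vr+\Delta\Psi,\qquad\vm_1=\vm-\nabla\partial_t\Psi,\qquad\M_1=\M+\partial_t^2\Psi\,\Id,\qquad\theta_1=\theta-L\beta_1\psi .
\]
These fields solve \eqref{lin}. By \eqref{D2},
\begin{gather*}
\vr_1=\vr+\frac{2\eta}{3L}\phi+\beta_2h+b,\qquad|b|+|\partial_tb|\lesssim\frac{1+\beta_2h}L,\\
|\vm_1-\vm|\lesssim\beta_2h+d^2\xi,\qquad|\partial_t^2\Psi|+|\partial_t^3\Psi|\lesssim d^2\xi .
\end{gather*}
In particular, $\vr_1\ge(1-C/L)(\vr+\beta_2h)$ and $|\log\vr_1|\lesssim L^{1/2}$. For $s_1=\frac32\theta_1-\log\vr_1$, this gives
\begin{equation}\label{D4}
\big|s_1+\tfrac32L\beta_1\psi\big|\lesssim L^{1/2},\qquad|s_1-s|\lesssim L\beta_2h+L^{-1}.
\end{equation}
For the second bound, note that $\beta_2h\ge1$ wherever $\beta_1\psi\neq0$, while $s-s_1=\log(1+(\beta_2h+b)/\vr)$ elsewhere.

Next we compute
\[
\partial_t(\vr_1s_1-\vr s)=(s_1-1)\partial_t(\vr_1-\vr)+(s_1-s)\partial_t\vr+\tfrac32(\vr_1-\vr)\partial_t\theta-\tfrac32L\beta_1'\psi\vr_1 .
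\]
By \eqref{D4}, the first term on the right equals $-\phi\,\partial_t\eta$, up to an error
\begin{equation}\label{D5}
\lesssim L^{-1/2}(1+\beta_2K)+Lh .
\end{equation}
The other three terms obey the bound \eqref{D5} as well. For the last one, use $\beta_1'\eta=0$ and $\psi\le h$. Since $(L/r)^21_{\mathcal D}=K/L$, the same bound holds for $|\nabla\theta_1|^2-|\nabla\theta|^2$. This is where the small capacity of the droplets enters. Consequently \eqref{D5} bounds the absolute value of
\[
g=\partial_t(\vr_1s_1-\vr s)+\phi\,\partial_t\eta-|\nabla\theta_1|^2+|\nabla\theta|^2+\nabla\partial_t\eta\cdot\nabla\Phi_1 .
\]
Put
\[
\vc f=\partial_t\eta\,\nabla\Phi_1-(s_1\vm_1-s\vm)+\nabla(\theta_1-\theta)-\nabla\Delta^{-1}g .
\]
This field vanishes for $t\notin\supp\beta_2$. Using $\Delta\Phi_1=\phi-1$, we find
\begin{equation}\label{D6}
\cP[\vr_1,\vm_1,\theta_1]+\Div\vc f=\cP[Z]-\partial_t\eta+\iO g,\qquad\Big|\iO g\Big|\lesssim L^{-1/2}.
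\end{equation}
By \eqref{D1}--\eqref{D5}, $|\vc f|\lesssim L\beta_2h+Ld^2\xi+L^{-1/2}$. As $\vr_1\gtrsim1+\beta_2h$, it follows that
\begin{equation}\label{D7}
\frac{|\vm_1-\vm|^2}{\vr_1}\lesssim h,\qquad\frac{|\vc f|^2}{\vr_1}\lesssim L^2h+\frac1L\lesssim\frac WL .
\end{equation}

The droplets exert almost no pressure, because $\phi e^{-L}\le1$ for small $d$. Moreover,
\[
\vm_1\otimes\vm_1\le(1+L^{-1})\,\vm\otimes\vm+(1+L)|\vm_1-\vm|^2\Id .
\]
Hence \eqref{sub}, \eqref{D1} and \eqref{D7} imply
\begin{equation}\label{D8}
\frac{\vm_1\otimes\vm_1}{\vr_1}+\vr_1e^{\theta_1}\Id\le\M_1+C\frac WL\Id,\qquad|\M_1-\M|\lesssim\frac WL .
\end{equation}

\subsubsection{Pipes}

We now produce the entropy flux $\vc f$ in \eqref{D6} by opposite currents of denser and lighter gas. Let $y\in\Omega$ be a fast variable, let $\langle\cdot\rangle$ now denote the mean in $y$, and put $\delta=L^{-1/8}$. Fix three disjoint closed lines in $\Omega$, parallel to $\vc e_1,\vc e_2,\vc e_3$. Let $\mathcal T$ be the union of the tubes of radius $\delta$ around them.

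By rescaling a fixed non-zero profile, choose smooth functions $\pi_i(y)$, independent of $y_i$ and supported within distance $\delta/2$ of the $i$-th line, with $|\pi_i|\le\frac12$ and $\langle\pi_i\rangle=0$. Put
\[
\Pi=\pi_1+\pi_2+\pi_3,\qquad\vc b_i=\frac{\pi_i\,\vc e_i}{\langle\pi_i\log(1+\pi_i)\rangle},\qquad H(t)=\big\langle(1+\beta_3\Pi)\log(1+\beta_3\Pi)\big\rangle .
\]
Then $\vc b_i$ is solenoidal with zero mean, and
\[
\vc b_i\cdot\nabla_y\Pi=0,\qquad\langle\vc b_i\log(1+\Pi)\rangle=\vc e_i,\qquad|\vc b_i|\lesssim\delta^{-2},\qquad|H|+|H'|\lesssim\delta^2 .
\]
The mean flow has to go around the pipes. In each tube, $\vc e_i$ is the curl of a linear function of the two transversal coordinates that vanishes on the axis. Cut off these potentials at the scale $\delta$ and change the sign. We obtain solenoidal fields $\vc a_i(y)$ with zero mean, supported in $\mathcal T$, such that $|\vc a_i|\lesssim1$ and $\vc a_i=-\vc e_i$ on $\supp\Pi$.

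With $\tilde{\vc f}=\vc f-H(\vm_1-\vm)$, define the following functions of $(t,x,y)$:
\[
\hat\vr=\vr_1(1+\beta_3\Pi),\qquad\hat\vm=\vm_1+\sum_i\big(\beta_4m_{1,i}\vc a_i-\tilde f_i\vc b_i\big),\qquad\hat s=s_1-\log(1+\beta_3\Pi).
\]
On $\supp(\beta_3\Pi)$ we have $\hat\vm=-\sum\tilde f_i\vc b_i$, and $\beta_3=1$ on $\supp\tilde{\vc f}$. Therefore
\begin{equation}\label{D9}
\Div_y(\hat s\hat\vm)=0,\qquad\langle\hat\vr\hat s\rangle=\vr_1s_1-H\vr_1,\qquad\langle\hat s\hat\vm\rangle=s_1\vm_1+\tilde{\vc f}.
\end{equation}
Nothing has changed for $y\notin\mathcal T$. Since $\delta^{-4}=L^{1/2}$, relations \eqref{D7} and \eqref{D8} give
\begin{equation}\label{D10}
\frac{\hat\vm\otimes\hat\vm}{\hat\vr}+\hat\vr e^{\theta_1}\Id\le\M_1+C\big(1_{\mathcal T}(y)+L^{-1/2}W\big)\Id .
\end{equation}

To satisfy \eqref{lin} exactly, we use potentials. With $\curl^{-1}=-\curl\Delta^{-1}$, let
\begin{gather*}
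\Psi_k=k^{-2}\beta_3\vr_1(\Delta^{-1}\Pi)(kx),\\
\vc Y_k=k^{-1}\sum_i\big(\beta_4m_{1,i}(\curl^{-1}\vc a_i)(kx)-\tilde f_i(\curl^{-1}\vc b_i)(kx)\big),\\
\vr'=\vr_1+\Delta\Psi_k,\quad\vm'=\vm_1-\nabla\partial_t\Psi_k+\curl\vc Y_k,\quad\M_2=\M_1+\partial_t^2\Psi_k\Id-\cR\curl\partial_t\vc Y_k .
\end{gather*}
These fields solve \eqref{lin}. For fixed $d$, we have $\M_2\to\M_1$ uniformly as $k\to\infty$, by \eqref{comp}. The fields $\vr',\vm'$ are smooth functions of $(t,x,kx,1/k)$ that reduce to $\hat\vr,\hat\vm$ when the last argument vanishes.

By the first identity in \eqref{D9}, the term of order $k$ in the entropy residual cancels. Thus
\[
\cP[\vr',\vm',\theta_1]=P(t,x,kx)+O(1/k),
\]
where the smooth function $P$ differs from $\partial_t(\hat\vr\hat s)+\Div_x(\hat s\hat\vm)-\Delta\theta_1-|\nabla\theta_1|^2$ by a divergence in $y$. Here and below, $O(1/k)$ may depend on $d$. Note that $H'=0$ on $\supp\beta_2$ and $\partial_t(\vr_1-\vr)=-\Div(\vm_1-\vm)$. Hence \eqref{D9} yields
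\[
\langle P\rangle=\cP[\vr_1,\vm_1,\theta_1]-\partial_t(H\vr_1)+\Div\tilde{\vc f}=\cP[\vr_1,\vm_1,\theta_1]+\Div\vc f-\partial_t(H\vr).
\]
Heat conduction removes the oscillating part of $P$. Namely, set
\[
\theta'=\theta_1+k^{-2}(\Delta_y^{-1}P)(t,x,kx).
\]
The correction vanishes for $t\notin\supp\beta_4$, and $\cP[\vr',\vm',\theta']=\langle P\rangle+O(1/k)$. In view of \eqref{D6}, the first inequality in \eqref{B1} holds for $d$ small and $k\ge k_0(d)$. So do the other two, as $\hat\vr\ge\vr_1/2$ and $\theta_1\le\theta$.

\subsubsection{Confining stresses}

We restore \eqref{sub} by adding two positive semi-definite, divergence free tensors.

The projection of $\mathcal T$ along $\vc e_i$ consists of a disc and two strips. So there is a smooth function $0\le q_i(y)\le1$, independent of $y_i$ and equal to $1$ on $\mathcal T$, whose support has measure $\lesssim\delta$. The tensor $\mathbb D_1=\operatorname{diag}(q_1,q_2,q_3)$ is divergence free.

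Next, let $\varphi(y)=(a^2+|y|^2)^{1/8}$, where $a=r/d$. The divergence free tensor
\[
\Delta\varphi\,\Id-\nabla^2\varphi=\frac14(a^2+|y|^2)^{-7/8}\Big(2\Id-\frac74\,\frac{|y|^2\Id-y\otimes y}{a^2+|y|^2}\Big)
\]
has eigenvalues between $\frac1{16}$ and $\frac12$ times $(a^2+|y|^2)^{-7/8}$. Multiply $\varphi$ by a fixed cut-off, supported in $\{|y|<\frac12\}$ and equal to $1$ near the origin, and extend it periodically. Add a large fixed multiple of $\Id$ to the resulting tensor and put $y=x/d$. This gives a smooth, symmetric, divergence free tensor $\mathbb D_2(x)$ with $cW\Id\le\mathbb D_2\le CW\Id$.

With a sufficiently large constant $C_1$, independent of $d$ and $k$, we define
\[
\M'=\M_2+C_1\beta_5\big(\mathbb D_1(kx)+L^{-1/2}\mathbb D_2(x)\big),\qquad\vQ'=\vQ-\nabla\Delta^{-1}\partial_t(E'-E).
\]
By \eqref{D10} and $W\ge1$, inequality \eqref{sub} holds for $k\ge k_0(d)$. Thus $Z'=[\vr',\vm',\M',\vQ',\theta']$ is a state, and it equals $Z$ for $t\notin I$.

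\subsubsection{Integral bounds}

Let $d\to0$, with $k=k(d)$ sufficiently large. All limits below are uniform in $t$. Since $\cR$ is traceless,
\[
\|\vQ'-\vQ\|_1\lesssim\|\partial_t(E'-E)\|_1\lesssim\delta+L^{-1/2}\to0 .
\]
The set $\mathcal B=\{W>L^{1/4}\}\cup\{x:kx\in\supp\mathbb D_1\}$ contains $\mathcal D$, and $|\mathcal B|\to0$. Outside $\mathcal B$, the difference $[\vr',\vm',\M',\theta']-[\vr,\vm,\M,\theta]$ tends to zero uniformly. Furthermore,
\begin{gather*}
|\M'|\lesssim W,\qquad\vr/4\le\vr'\le\eta\phi/L+CW\qquad\text{in }\Omega,\\
|s'|,|\theta'|\le2L\quad\text{in }\mathcal D,\qquad\quad|s'|+|\theta'|\lesssim W^{1/2}\quad\text{in }\Omega\setminus\mathcal D .
\end{gather*}
H\"older's inequality, \eqref{D1} and $|\mathcal D|\lesssim d^6$ show that $\int_{\mathcal B}W^{3/2}\to0$ and $L^2\int_{\mathcal D}W\to0$. Also $\iO\eta\phi\to\|\eta\|_1$. Consequently
\begin{gather*}
\int_{\mathcal B}\vr'|s'|\le2\|\eta\|_1+o(1),\\
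\int_{\mathcal B}\Big(\vr'+|\vm'|+|\M'|+|\theta'|+(\vr')^{-1/2}(E')^{3/2}+|s'|\sqrt{\vr'E'}\Big)\to0 .
\end{gather*}
On $\mathcal D$, the integral of the last term was estimated by $CL(\iO\vr')^{1/2}(\int_{\mathcal D}W)^{1/2}$.

Finally, the transformation \eqref{gal} is linear in $Z$, and $\sqrt{2E^\vV}\le\sqrt{2E}+|\vV|\sqrt\vr$ for every state. Splitting the integrals into those over $\mathcal B$ and over $\Omega\setminus\mathcal B$, we obtain \eqref{B2} in the original frame. Proposition \ref{PB} is proved.

\subsection{Proof of Proposition \ref{PC}}\label{pC}

Write $D=\tr\A-|\vu|^2>0$ and $R=R(\tau)$. At a point $(t_0,x_0)\in(\tau,j+1)\times\Omega$, Carath\'eodory's theorem gives a convex combination $z=\sum_{i=1}^{14}\lambda_i\Gamma(\vv_i)$ with $|\vv_i|\le R(t_0)\le R$. Order the terms so that $\lambda_1$ is the largest weight and $\lambda_i|\vv_i-\vv_1|$ is largest for $i=2$. Then
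\[
D\le\sum\lambda_i|\vv_i-\vv_1|^2\le26R\lambda_2|\vv_2-\vv_1| .
\]
Put $\bar z=[\bar\vu,\bar\A,\bar{\vc B},\bar w]=\frac12\lambda_2(\Gamma(\vv_2)-\Gamma(\vv_1))$. As $z\pm2\bar z\in\overline{\mathcal U}_{R(t_0)}$, we have
\[
z(t,x)+[-1,1]\,\bar z\subset\mathcal U_{R(t)},\qquad|\bar\vu|\ge\frac{D(t,x)}{60R}
\]
on all sufficiently small closed balls centred at $(t_0,x_0)$. By Vitali's covering theorem, there are finitely many disjoint balls of this kind in $(\tau,j+1)\times\Omega$, and cut-offs $0\le\chi\le1$ supported in them, such that
\begin{equation}\label{C1}
\sum_{\rm balls}\iint\chi^2|\bar\vu|^2\ge2c\int_\tau^{j+1}\!\!\iO D^2\ge2c\,I_\tau[Y]^2,\qquad c=c(R)>0 .
\end{equation}

For each ball take a unit vector $\vc n\perp\vv_2-\vv_1$, and put $\nu=\vc n\cdot\vv_1=\vc n\cdot\vv_2$. Then
\begin{equation}\label{C2}
\bar\vu\cdot\vc n=0,\qquad\bar\A\vc n=\nu\bar\vu,\qquad\bar{\vc B}\cdot\vc n=\nu\tr\bar\A .
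\end{equation}
With $\alpha=k(\vc n\cdot x-\nu t)$ and $\varphi=k^{-1}\vr\chi\sin\alpha$, define
\begin{gather*}
\vm'=\curl(\varphi\,\bar\vu\times\vc n),\qquad\M'=(\vc n\cdot\nabla\varphi)\bar\A,\\
\vQ'=\tfrac12\vr\chi\cos\alpha\,(\bar{\vc B}+5\vt\bar\vu),\qquad w'=\chi\cos\alpha\,\bar w .
\end{gather*}
The residuals $\vc r_1=\partial_t\vm'+\Div\M'$ and $r_2=\frac12\partial_t\tr\M'+\Div\vQ'$ have zero spatial mean. Their terms of order $k$ cancel by \eqref{C2}. What remains is a combination of $\cos\alpha$ and $\sin\alpha$ with fixed smooth amplitudes, plus $O(1/k)$. Hence $\cR\vc r_1$ and $\nabla\Delta^{-1}r_2$ tend to zero uniformly, by \eqref{comp}.

Add $[\vm',\M'-\cR\vc r_1,\vQ'-\nabla\Delta^{-1}r_2,w']$ to $[\vm,\M,\vQ,w]$ for every ball. The resulting fields $[\vm_k,\M_k,\vQ_k,w_k]$ satisfy the linear conservation laws exactly. Let $\vt_k$ solve $\cL_{\vm_k}\vt_k=0$, with $\vt_k=\vt$ for $t\le\tau$. The $\vm_k$ are bounded on $[\tau,j+1]\times\Omega$ and converge weakly to $\vm$. By compactness and uniqueness, $\vt_k\to\vt$ in $C([\tau,j+1];C^1(\Omega))$. Therefore
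\[
z_k=z+\sum_{\rm balls}\chi\cos\alpha\ \bar z+o(1)\quad\text{uniformly}.
\]
Moreover, $\iO(\vr w_k+\zeta E_k)\to\iO(\vr w+\zeta E)$ uniformly in $t$. All changes take place in the compact set $[\tau,j+1]\times\Omega$, so the strict conditions defining $X_0$ persist for large $k$. Thus $Y_k\in X_0$, $Y_k\to Y$ in $X$, and
\[
I_\tau[Y_k]\to I_\tau[Y]-\frac12\sum_{\rm balls}\iint\chi^2|\bar\vu|^2 .
\]
By \eqref{C1}, this proves Proposition \ref{PC}, and with it Theorem \ref{T1}.

\section{Uniqueness of classical solutions}\label{uni}

A solution on $[0,T]\times\Omega$ is \emph{classical} if its density and temperature are positive, it is of class $C^1$, and the second spatial derivatives of the temperature are continuous. We can now decide exactly when such a solution is unique.

\begin{Theorem}\label{T2}
Let $[\tilde\vr,\tilde\vt,\tilde\vu]$ be a classical solution on $[0,T]\times\Omega$.
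\begin{itemize}
\item[(i)] If $\nabla\tilde\vt\equiv0$, then every dissipative solution with the same initial data coincides with it a.e.\ in $(0,T)\times\Omega$.
\item[(ii)] Otherwise, the same data admit infinitely many conservative solutions in $(0,\infty)\times\Omega$ that are pairwise different in $(0,T)\times\Omega$.
\end{itemize}
\end{Theorem}

\begin{proof}
For (ii), pick $\tau\in[0,T)$ such that $\tilde\vt(\tau,\cdot)$ is not constant. Follow the classical solution up to the time $\tau$ and continue it by Theorem \ref{T1}.

For (i), we use the relative energy of \cite{FN,CFK}. Equation \eqref{int} reduces to $\frac32\partial_t\log\tilde\vt=-\Div\tilde\vu$. Integration over $\Omega$ shows that $\tilde\vt$ is a constant $\Theta$. Hence
\begin{equation}\label{iso}
\Div\tilde\vu=0,\qquad(\partial_t+\tilde\vu\cdot\nabla)\log\tilde\vr=0,\qquad(\partial_t+\tilde\vu\cdot\nabla)\tilde\vu=-\Theta\nabla\log\tilde\vr .
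\end{equation}
Let
\[
\mathcal E=\iO\Big[\frac12\vr|\vu-\tilde\vu|^2+\frac32\vr\Big(\vt-\Theta-\Theta\log\frac\vt\Theta\Big)+\Theta\Big(\vr\log\frac\vr{\tilde\vr}-\vr+\tilde\vr\Big)\Big]\dd x .
\]
The three terms are non-negative, and they all vanish only where the two solutions agree. Up to a constant multiple of the total mass, $\mathcal E$ equals
\[
\iO(E-\Theta\vr s)+\iO\Big(\vr\big(\tfrac12|\tilde\vu|^2-\Theta\log\tilde\vr\big)-\vr\vu\cdot\tilde\vu\Big).
\]
The first integral does not exceed its initial value. To compute the second, test \eqref{mass} with $\frac12|\tilde\vu|^2-\Theta\log\tilde\vr$ and \eqref{mom} with $\tilde\vu$. Using \eqref{iso}, we arrive at
\[
\mathcal E(t)\le-\int_0^t\!\!\iO\vr(\vu-\tilde\vu)\otimes(\vu-\tilde\vu):\nabla\tilde\vu\le C\int_0^t\mathcal E\qquad\text{for a.a.\ }t\in(0,T).
\]
Gronwall's lemma gives $\mathcal E=0$.
\end{proof}

Data of class $C^\infty$ with $\vr_0,\vt_0>0$ have a classical solution on a maximal interval $[0,T_{\max})$; see \cite{Se} and \cite[Section 4]{CFK}. Theorem \ref{T2} therefore has the following consequence.

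\begin{Corollary}\label{Cor}
Smooth data with $\vr_0,\vt_0>0$ admit a conservative solution in $(0,\infty)\times\Omega$, except possibly when $T_{\max}<\infty$ and the classical solution has constant temperature on the whole of $[0,T_{\max})\times\Omega$. If $\nabla\vt_0\not\equiv0$ or $\Div\vu_0\not\equiv0$, they admit infinitely many.
\end{Corollary}

\section{Concluding remarks}\label{ccl}

\begin{itemize}
\item We have not proved global existence for all data with \emph{constant} temperature. For smooth data, the only case left by Corollary \ref{Cor} is a finite time blow-up of the overdetermined system \eqref{iso}, and we do not know whether it occurs. For merely bounded data with constant temperature the problem is open. The multiplicity statement of Theorem \ref{T1} cannot extend to all such data, by Theorem \ref{T2}(i).

\item The solutions are bounded on compact subsets of $(0,\infty)\times\Omega$. Restart one of them at a small Lebesgue point of $t\mapsto[\vm,E](t)\in L^1(\Omega)$, and use the freedom of choice on $(1,2]$. By \eqref{att}, this gives an $L^1$-dense set of data with infinitely many global conservative solutions for which $\vr^{\pm1},\vt^{\pm1},\vu$ are bounded on every bounded time interval.

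\item The proof uses the dimension three through the capacity of the droplets. It uses the monoatomic law through the identity $E=\frac12\tr\M$. It also needs $s\to-\infty$ as $\vt\to0$, so it does not apply to equations of state that obey the Third law of thermodynamics.
\end{itemize}

\end{document}
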